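\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newenvironment{textequation}
{\begin{equation}\begin{minipage}{.87\textwidth}}{\end{minipage}\end{equation}}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}

\newcommand{\real}{{\mathbb R}}
\newcommand{\rational}{{\mathbb Q}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{{\varepsilon}}
\newcommand{\continuum}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

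\begin{document}

\title[Compositions, connectivity, and periodic points]{Compositions, connectivity, and periodic points for extendable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the composition of two {\em extendable}\/ connectivity functions of one real variable is extendable, which settles a problem from the survey of Gibson and Natkaniec. In particular, every finite composition of derivatives is almost continuous and has a connected graph. We also show that Sharkovskii's theorem holds for all extendable functions.
\end{abstract}

\maketitle

\section{Preliminaries and background}

This paper deals with the following general question: \emph{Which of the connectedness properties shared by continuous functions and derivatives survive under composition?} The intermediate value property clearly does. The stronger properties, discussed in the surveys \cite{GN,GN2,CS}, are much harder to control. We begin by recalling them. Below, $X$ is a subset of a Euclidean space and functions are identified with their graphs.

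\begin{definition}
We call a function $f\colon X\to\real$
\begin{itemize}
\item \emph{Darboux\/} when it maps connected sets onto connected sets;
\item a \emph{connectivity\/} function when $f\restriction Z$ is a connected subset of $X\times\real$ whenever $Z\subset X$ is connected;
\item \emph{almost continuous\/} when every open neighborhood of $f$ in $X\times\real$ contains a continuous function defined on all of $X$;
\item \emph{extendable\/} when $f=F(\cdot,0)$ for some connectivity function $F\colon X\times[0,1]\to\real$.
\end{itemize}
For $X=\real$ we write $\D$, $\Conn$, $\AC$, and $\Ext$ for these classes, and $\CC$ for the class of continuous functions. A map $F\colon X\to\real^m$ is \emph{peripherally continuous\/} if for every $p\in X$ and $\e>0$ there is a relatively open $U\ni p$ of diameter less than $\e$ such that $\|F(q)-F(p)\|<\e$ for all $q$ in the relative boundary $\bd(U)$.
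\end{definition}

It is well known (see \cite{St,GN,CJ}) that
\begin{equation}\label{chain}
\CC\subsetneq\Ext\subsetneq\AC\subsetneq\Conn\subsetneq\D,
\end{equation}
and the same is true on a compact interval. The two ends of this chain are closed under composition, while $\AC$ and $\Conn$ are not (see \cite{Ke,Na,CK}). The remaining case is the subject of a problem recorded by R.\,G.~Gibson and T.~Natkaniec in \cite{GN} (see, also, \cite{GN2}):
\begin{enumerate}
\item[(A)] \emph{Is the composition of two extendable functions from $[0,1]$ to $[0,1]$ extendable?}
\end{enumerate}

This problem is tied to a question about derivatives. Every derivative is a Darboux function of Baire class one and so, by a theorem of K.~Kuratowski and W.~Sierpi\'nski \cite{KS}, it has a connected graph. K.~Ciesielski asked whether the composition of two derivatives from $[0,1]$ to $[0,1]$ must at least have a fixed point. Positive answers were found by M.~Cs\"ornyei, T.\,C.~O'Neil, and D.~Preiss \cite{COP} and, independently, by M.~Elekes, T.~Keleti, and V.~Prokaj \cite{EKP}. P.~Szuca \cite{Sz2} extended this to any finite number of functions with connected $G_\delta$ graphs. These results do not decide the following stronger question (see \cite{BC,CS}):
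\begin{enumerate}
\item[(B)] \emph{Must a finite composition of derivatives from $[0,1]$ to $[0,1]$ have a connected graph?}
\end{enumerate}
The theorem of Kuratowski and Sierpi\'nski does not apply here: A.\,M.~Bruckner and K.~Ciesielski \cite{BC} found a derivative whose second iterate has a graph that is dense in $[0,1]^2$ and is not $G_\delta$. As far as we know, both (A) and (B) have remained open. We answer both in the affirmative.

We rely on two classical results. The first is due to Hamilton \cite{Ham}, Stallings \cite{St}, and Hagan \cite{Hag} (see, also, \cite{CW}). The second is due to Brown, Humke, and Laczkovich \cite{BHL} (see, also, \cite{CJ}).

\begin{proposition}\label{propPC}
A real function on a closed rectangle, or on $\real^2$, is a connectivity function if, and only if, it is peripherally continuous.
\end{proposition}

\begin{proposition}\label{propBHL}
Every Darboux function of Baire class one, defined on a compact interval or on $\real$, is extendable.
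\end{proposition}

Put $P=\real\times[0,\infty)$ and $P^+=\real\times(0,\infty)$, and identify $x\in\real$ with $\la x,0\ra\in P$. The second coordinate of a point of $P$ is its \emph{height}. Closures and boundaries of subsets of $P$ are taken relative to $P$. Peripheral continuity is a local property, and it is preserved when a function on a rectangle, a strip, or a half-plane is extended to $\real^2$ by reflections in the sides. Also, restrictions of connectivity functions are connectivity functions. Hence, by Proposition~\ref{propPC},
\begin{textequation}\label{extP}
$f\in\Ext$ if, and only if, $f$ has a peripherally continuous extension $F\colon P\to\real$,
\end{textequation}%
and
\begin{textequation}\label{extI}
a function on a compact interval is extendable if, and only if, it is a restriction of a function from $\Ext$.
\end{textequation}%

For a bounded open interval $I=(a,b)$ let $|I|=b-a$ and
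\[
D(I)=\{\la x,t\ra\in P\colon t^2<(x-a)(b-x)\}.
\]
This half-disc is open in $P$. Its boundary $S(I)$ is the closed semicircle with endpoints $a$ and $b$, and we put $S^+(I)=S(I)\cap P^+$. Two open intervals \emph{overlap\/} if they intersect and neither contains the other. Observe that
\begin{textequation}\label{semi}
if $S^+(I)\cap S^+(I')\neq\varnothing$, then $I$ and $I'$ are equal or overlap.
\end{textequation}%

Our approach has a parallel in the paper of Ciesielski, G\'amez-Merino, Pellegrino, and Seoane-Sep\'ulveda \cite{CGPS}. In the proof of \cite[Theorem~4.2]{CGPS} they assign to a peripherally continuous function on $\real^n$, $n\geq2$, a countable code, which records its behavior on small boundaries around the points of a countable dense set. The code controls the whole function, because other boundaries cannot avoid the recorded ones. They use this to bound the dimension of vector spaces of extendable functions. We use a code of this kind to discard a given extension of $f\in\Ext$ and to build a better one, which can be composed with other extensions.

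The code and the new extension are constructed in Section~\ref{secCode}. Problems (A) and (B) are solved in Section~\ref{secComp}, where we also see that there is no analogue for functions on $\real^n$, $n\geq 2$. Section~\ref{secPer} applies these results to periodic points.

\section{Countable codes for extendable functions}\label{secCode}

R.\,G.~Gibson and F.~Roush \cite{GR} characterized extendable functions by means of families of peripheral intervals, and showed that the extension can be made continuous off the base line. The next theorem refines their result. Its new part is (iii), without which our composition argument would break down. We give a complete proof, independent of \cite{GR}.

\begin{theorem}\label{thNormal}
Let $f\in\Ext$ and let $Y\subset\real$ be countable. Then $f$ has an extension $F\colon P\to\real$ such that
\begin{enumerate}
\item[(i)] $F$ is continuous on $P^+$;
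\item[(ii)] for every $x\in\real$ and $\e>0$ there is an open interval $I\ni x$ with $|I|<\e$ such that $|F(p)-f(x)|<\e$ for all $p\in S(I)$;
\item[(iii)] for every $y\in Y$ we have $F(y,t)=f(y)$ for all sufficiently small $t>0$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first collects standard facts on peripherally continuous functions (compare \cite{St,Hag,Wh}), and the second produces the code. By a \emph{bridge over\/} a bounded open interval $(a,b)$ we mean a continuum $K\subset P$ containing $a$ and $b$.

\begin{lemma}\label{lemBridge}
Let $F_0\colon P\to\real$ be peripherally continuous.
\begin{enumerate}
\item[(a)] For every $x\in\real$ and $\e>0$ there is a bridge $K$ over an open interval containing $x$ such that $K$ has diameter less than $\e$ and $|F_0(p)-F_0(x)|<\e$ for all $p\in K$.
\item[(b)] Bridges over overlapping intervals intersect.
\item[(c)] If continua $K_n\subset P$ converge in the Hausdorff metric to a continuum $K$ with more than one point, $J\subset\real$ is closed, and $F_0[K_n]\subset J$ for all $n$, then $F_0[K]\subset J$.
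\end{enumerate}
\end{lemma}

\begin{proof}
(a)\quad Choose $U\ni x$ as in the definition of peripheral continuity and let $\pi\colon\real^2\to P$ be given by $\pi(u,t)=\la u,|t|\ra$. The boundary in $\real^2$ of the bounded open set $\pi^{-1}(U)$ separates $x$ from all distant points. If a compact subset of the plane separates two points, then so does one of its components (see, e.g., \cite[Chapter~V]{Ne}). So some component $L$ of this boundary separates $x$ from the distant points. Then $L$ meets $\real$ on both sides of $x$, and $K=\pi[L]\subset\bd(U)$ is as needed.

(b)\quad Let $a<a'<b<b'$. Disjoint bridges over $(a,b)$ and $(a',b')$ would have disjoint connected open neighborhoods in $P$. These would contain disjoint arcs, one from $a$ to $b$ and the other from $a'$ to $b'$. By the Jordan curve theorem, there are no such arcs in $P$.

(c)\quad Fix $p\in K$ and $\e>0$. Choose an open $U\ni p$ such that $K\not\subset\cl(U)$ and $|F_0(q)-F_0(p)|<\e$ for $q\in\bd(U)$. For large $n$ the connected set $K_n$ meets both $U$ and $P\setminus\cl(U)$, so it meets $\bd(U)$. Thus the distance from $F_0(p)$ to $J$ is less than $\e$. As $\e$ was arbitrary, $F_0(p)\in J$.
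\end{proof}

\begin{lemma}\label{lemCode}
Let $f\in\Ext$ and let $Y\subset\real$ be countable and dense. There is a countable family $\T$ of pairs $\la I,J\ra$, where $I$ is a bounded open interval and $J$ is a compact interval, with the following properties.
\begin{enumerate}
\item[(T1)] If $\la I,J\ra\in\T$, then $f$ maps both endpoints of $I$ into $J$.
\item[(T2)] If $\la I,J\ra,\la I',J'\ra\in\T$ and $I,I'$ are equal or overlap, then $J\cap J'\neq\varnothing$.
\item[(T3)] For every $x\in\real$ and $\e>0$ there is $\la I,J\ra\in\T$ with $x\in I$, $|I|<\e$, and $J\subset(f(x)-\e,f(x)+\e)$.
\item[(T4)] For every $\e>0$ and bounded $B\subset\real$, only finitely many $\la I,J\ra\in\T$ satisfy $|I|\geq\e$ and $I\cap B\neq\varnothing$.
\item[(T5)] For every $y\in Y$, only finitely many $\la I,J\ra\in\T$ satisfy $y\in I$ and $f(y)\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{extP}, $f$ has a peripherally continuous extension $F_0\colon P\to\real$. Enumerate $Y$, without repetitions, as $\la y_k\colon k<\omega\ra$. Let $\Delta_k$ be the component of $(y_k-1,y_k+1)\setminus\{y_i\colon i<k\}$ containing $y_k$. Then
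\begin{textequation}\label{null}
for every $\e>0$ and bounded $B\subset\real$, only finitely many $k$ satisfy $|\Delta_k|\geq\e$ and $\Delta_k\cap B\neq\varnothing$.
\end{textequation}%
Indeed, all $\Delta_k$ that meet $B$ lie in one bounded interval. Since $Y$ is dense, there is an $n$ for which $\{y_i\colon i<n\}$ meets all its open subintervals of length at least $\e$, and this set misses $\Delta_k$ for $k\geq n$.

Let $Q_k=[y_k-1,y_k+1]\times[0,1]$. For a compact interval $J$, let $\I(k,J)$ be the family of all open intervals $I$ with $y_k\in I\subset\Delta_k$ over which there is a bridge $K\subset Q_k$ with $F_0[K]\subset J$. We claim that
\begin{textequation}\label{largest}
if $\I(k,J)\neq\varnothing$, then $\I(k,J)$ has a largest element $I(k,J)$.
\end{textequation}%
To see this, note that any two members of $\I(k,J)$ are nested or overlap. If they overlap then, by Lemma~\ref{lemBridge}(b), the union of their bridges is a bridge over their union. So $\I(k,J)$ is closed under finite unions. Hence there are $I_n\in\I(k,J)$ whose endpoints converge to those of the open interval $I=\bigcup\I(k,J)\subset\Delta_k$. Since $Q_k$ is compact, a subsequence of the corresponding bridges converges to a continuum $K\subset Q_k$. This is a bridge over $I$, and $F_0[K]\subset J$ by Lemma~\ref{lemBridge}(c). Thus $I\in\I(k,J)$, proving \eqref{largest}.

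Let $\J_k$ be the finite family of all compact subintervals of $[-k,k]$ whose endpoints are integer multiples of $2^{-k}$, and put
\[
\T_0=\{\la I(k,J),J\ra\colon k<\omega\ \&\ J\in\J_k\ \&\ \I(k,J)\neq\varnothing\}.
\]
Next, for $k\leq n<\omega$ let $J_{k,n}=[f(y_k)-2^{-n},f(y_k)+2^{-n}]$. By Lemma~\ref{lemBridge}(a), there is an open interval $I_{k,n}$ of length less than $2^{-n}$, with $I_{k,n}\cap\{y_0,\dots,y_n\}=\{y_k\}$, over which there is a bridge mapped by $F_0$ into $J_{k,n}$. Put
\[
\T_1=\{\la I_{k,n},J_{k,n}\ra\colon k\leq n<\omega\}
\quad\text{and}\quad
\T=\T_0\cup\T_1.
\]

For each $\la I,J\ra\in\T$ some bridge over $I$ is mapped by $F_0$ into $J$. This gives (T1). Property (T2) follows from (T1) when $I=I'$, and from Lemma~\ref{lemBridge}(b) when the intervals overlap. Property (T4) holds by \eqref{null}, since each index $k$ contributes finitely many pairs to $\T_0$ and each index $n$ contributes finitely many pairs to $\T_1$.

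To see (T5), let $y=y_i$. If $y_i\in I(k,J)\subset\Delta_k$, then $k\leq i$, which leaves finitely many pairs from $\T_0$. If $y_i\in I_{k,n}$ and $f(y_i)\notin J_{k,n}$, then $k\neq i$ and so $n<i$, which leaves finitely many pairs from $\T_1$.

It remains to check (T3). For $x\in Y$ it is ensured by $\T_1$. So fix $x\notin Y$ and $\e\in(0,1)$. By \eqref{null}, there is an $N$ such that for all $k\geq N$
\[
2^{-k}<\e/2,\qquad k>|f(x)|+1,\qquad\text{and}\qquad |\Delta_k|<\e\ \text{ if }x\in\Delta_k.
\]
Let $J^*=[f(x)-\e/2,f(x)+\e/2]$. Since $x\notin Y$, Lemma~\ref{lemBridge}(a) gives an open interval $I\ni x$ containing none of $y_0,\dots,y_{N-1}$, and a bridge $K$ over $I$ of diameter less than $1$ with $F_0[K]\subset J^*$. Let $k$ be the least index with $y_k\in I$. Then $k\geq N$, $I\subset\Delta_k$, and $K\subset Q_k$. By the choice of $N$, there is a $J\in\J_k$ with $J^*\subset J\subset(f(x)-\e,f(x)+\e)$. Now $I\in\I(k,J)$, so $x\in I(k,J)\subset\Delta_k$ and $|I(k,J)|<\e$. Therefore $\la I(k,J),J\ra\in\T_0$ is as required.
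\end{proof}

\begin{proof}[Proof of Theorem~\ref{thNormal}]
Enlarging $Y$, we can assume that it is dense. Let $\T$ be as in Lemma~\ref{lemCode} and let $\la y_k\colon k<\omega\ra$ enumerate $Y$ without repetitions. If $y_k\in I$, then $S(I)$ meets the vertical line through $y_k$ in a single point, which has positive height. So, by (T5), there is a $\tau_k\in(0,2^{-k})$ such that the segment $L_k=\{y_k\}\times(0,\tau_k]$ misses $S(I)$ whenever $\la I,J\ra\in\T$, $y_k\in I$, and $f(y_k)\notin J$.

Consider the following indexed family of labeled, relatively closed subsets of $P^+$: the sets $S^+(I)$ with labels $J$, for $\la I,J\ra\in\T$, and the sets $L_k$ with labels $\{f(y_k)\}$, for $k<\omega$. It is locally finite in $P^+$, by (T4) and since $\tau_k\to0$. Moreover, if two of its members intersect, then so do their labels. For two semicircles this follows from \eqref{semi} and (T2). If $L_k$ meets $S^+(I)$, then $y_k\in I$, and so $f(y_k)\in J$ by the choice of $\tau_k$. Distinct segments are disjoint.

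For $p\in P^+$ let $\Gamma(p)$ be the intersection of the labels of all members containing $p$, with $\Gamma(p)=\real$ if there are none. Finitely many pairwise intersecting intervals have a common point, so $\Gamma(p)$ is nonempty, closed, and convex. By local finiteness, $\Gamma(p)\subset\Gamma(q)$ for all $q$ close enough to $p$. In particular, $\Gamma$ is lower semicontinuous. By Michael's selection theorem \cite{Mi}, there is a continuous $F\colon P^+\to\real$ with $F(p)\in\Gamma(p)$ for all $p\in P^+$. Extend $F$ to $P$ by letting $F\restriction\real=f$.

Then (i) holds, and so does (iii), as $F$ equals $f(y_k)$ on $L_k$. By (T1) and the construction, $F[S(I)]\subset J$ for every $\la I,J\ra\in\T$. So (ii) follows from (T3).
\end{proof}

\section{Compositions of extendable functions}\label{secComp}

For $f_1,\dots,f_n\colon\real\to\real$ define the \emph{orbit map\/} $o\colon\real\to\real^{n+1}$ by
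\[
o(x)=\la x_0,\dots,x_n\ra,\quad\text{where $x_0=x$ and $x_i=f_i(x_{i-1})$ for $1\leq i\leq n$.}
\]
The following theorem is our main result.

\begin{theorem}\label{thMain}
If $f_1,\dots,f_n\in\Ext$ and $o$ is their orbit map, then $\varphi\circ o\in\Ext$ for every continuous $\varphi\colon\real^{n+1}\to\real$. In particular, $f_n\circ\dots\circ f_1\in\Ext$.
\end{theorem}

We will compose the extensions from Theorem~\ref{thNormal} on each horizontal line separately. The next notion describes what is preserved in this process.

\begin{definition}
Let $Y\subset\real$. A map $G\colon P\to\real^m$ is \emph{$Y$-regular\/} if it is peripherally continuous, it is continuous on $P^+$, and for every $y\in Y$ we have $G(y,t)=G(y,0)$ for all sufficiently small $t>0$.
\end{definition}

The proof of the following lemma pulls back a boundary along a discontinuous map, a device that goes back to the theory of peripherally continuous maps in \cite{St,Wh}. The difficulty is that the preimage of a small set need not be small. This is where (iii) is used.

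\begin{lemma}\label{lemComp}
Let $f\in\Ext$, let $Y\supset\rational$ be countable, and let $F$ be as in Theorem~\ref{thNormal}. If $G\colon P\to\real^m$ is $f[Y]$-regular, then the map $H\colon P\to\real^m$ given by
\[
H(x,t)=G(F(x,t),t)
\]
is $Y$-regular.
\end{lemma}

\begin{proof}
Define $\Phi\colon P\to P$ by $\Phi(x,t)=\la F(x,t),t\ra$, so that $H=G\circ\Phi$. The map $\Phi$ preserves heights and is continuous on $P^+$. Hence $H$ is continuous on $P^+$. For $y\in Y$ and small $t$ we have $H(y,t)=G(f(y),t)=G(f(y),0)=H(y,0)$. So it suffices to show that $H$ is peripherally continuous at the points of $\real$. We will use the following consequence of (ii):
\begin{textequation}\label{PhiPC}
for every $x\in\real$ and every neighborhood $N$ of $\Phi(x)$ in $P$, there are arbitrarily short open intervals $I\ni x$ with $\Phi[S(I)]\subset N$.
\end{textequation}%

Fix $x_0\in\real$ and $\e>0$, and let $y_0=f(x_0)$. Choose rationals $a<x_0<b$ with $b-a<\e/2$, and then $\tau\in(0,\e/2)$ such that
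\begin{equation}\label{walls}
\Phi(c,t)=\la f(c),t\ra\ \text{ and }\ H(c,t)=H(c,0)\quad\text{for $c\in\{a,b\}$ and $t\in[0,\tau]$.}
\end{equation}
Since $G$ is peripherally continuous, there is an open $W\subset\real\times[0,\tau)$ containing $y_0$ such that
\begin{equation}\label{Wbd}
\|G(q)-G(y_0)\|<\e\quad\text{for all $q\in\bd(W)$.}
\end{equation}
Taking $W$ small enough, we can also ensure that
\begin{textequation}\label{Wmiss}
if $c\in\{a,b\}$ and $f(c)\neq y_0$, then $W$ misses the vertical line through $f(c)$.
\end{textequation}%

By \eqref{PhiPC}, there is an open interval $I_0$ with $x_0\in I_0\subset(a,b)$ and $\Phi[S(I_0)]\subset W$. Let $C$ be the component of the open set $P^+\cap\Phi^{-1}(W)$ that contains $S^+(I_0)$. Define
\[
V=C\cup\bigcup\{D(I)\colon S^+(I)\subset C\}.
\]
Then $V$ is open in $P$ and contains $x_0$. All points of $C$ have height less than $\tau$, so the same is true for $V$. We claim that
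\begin{equation}\label{bdV}
\Phi[\bd(V)]\subset\bd(W).
\end{equation}

To see this, fix $q\in\bd(V)$, so that $q\notin V$. First notice that $q\in\cl(C)$. Otherwise, $q$ has a connected open neighborhood $N$ disjoint from $\cl(C)$. Since $N$ meets $V$, it meets some $D(I)$ with $S^+(I)\subset C$. But $N$ misses $\bd(D(I))=S(I)\subset\cl(C)$. Hence $q\in N\subset D(I)\subset V$, a contradiction.

Assume that $q\in P^+$. Then $\Phi$ is continuous at $q$, so $\Phi(q)\in\cl(W)$. Also $\Phi(q)\notin W$, since $C$ is relatively closed in $P^+\cap\Phi^{-1}(W)$ and $q\notin C$. Thus $\Phi(q)\in\bd(W)$.

Now assume that $q\in\real$. For every open interval $I\ni q$ the set $C$ meets the neighborhood $D(I)$ of $q$. If $I$ is short enough, then $C\not\subset D(I)$, and so the connected set $C\subset P^+$ meets $S^+(I)$. By \eqref{PhiPC}, it follows that every neighborhood of $\Phi(q)$ meets $\Phi[C]\subset W$. That is, $\Phi(q)\in\cl(W)$. If we had $\Phi(q)\in W$ then, again by \eqref{PhiPC}, there would be an $I\ni q$ for which $S^+(I)$ meets $C$ and lies in $\Phi^{-1}(W)$. This would give $S^+(I)\subset C$ and $q\in D(I)\subset V$, a contradiction. So \eqref{bdV} is proved.

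Finally, let
\[
U=V\cap\bigl((a,b)\times[0,\infty)\bigr).
\]
This is an open neighborhood of $x_0$ contained in $(a,b)\times[0,\tau)$, so its diameter is less than $\e$. Fix $q\in\bd(U)$. We will show that $\|H(q)-H(x_0)\|<\e$.

If $q\notin V$, then $q\in\bd(V)$, and the inequality follows from \eqref{bdV} and \eqref{Wbd}, as $H(x_0)=G(y_0)$. If $q\in V$, then $q=\la c,t\ra$ with $c\in\{a,b\}$ and $t<\tau$. By symmetry, we can assume that $c=a$. Suppose that $f(a)\neq y_0$. Then $\Phi(a,s)\notin W$ for every $s>0$: for $s\leq\tau$ by \eqref{walls} and \eqref{Wmiss}, and for $s>\tau$ because $\Phi$ preserves heights. So $C$ misses the vertical line through $a$. Being connected and containing $S^+(I_0)$, it lies strictly to the right of this line. The same is then true for every $D(I)$ with $S^+(I)\subset C$, and hence for $V$. This contradicts $q\in V$. Therefore $f(a)=y_0$ and, by \eqref{walls}, $H(q)=H(a,0)=G(y_0)=H(x_0)$.
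\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
We show, by induction on $n\geq0$, that
\begin{textequation}\label{ind}
for every countable $Y\subset\real$, the orbit map of any $n$ functions from $\Ext$ has a $Y$-regular extension to $P$.
\end{textequation}%
For $n=0$ the map $\la x,t\ra\mapsto x$ works. Let $n\geq1$. We can assume that $Y\supset\rational$. Let $o'$ be the orbit map of $f_2,\dots,f_n$, so that $o(x)=\la x,o'(f_1(x))\ra$. By the inductive hypothesis, $o'$ has an $f_1[Y]$-regular extension $G$. Applying Lemma~\ref{lemComp} to $f_1$ and $G$, we get a $Y$-regular extension $H$ of $o'\circ f_1$. Then $\la x,t\ra\mapsto\la x,H(x,t)\ra$ is a $Y$-regular extension of $o$, proving \eqref{ind}.

If $O$ is a peripherally continuous extension of $o$ to $P$ and $\varphi$ is continuous, then $\varphi\circ O$ is a peripherally continuous extension of $\varphi\circ o$. So $\varphi\circ o\in\Ext$ by \eqref{extP}. For the last assertion, let $\varphi$ be the projection on the last coordinate.
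\end{proof}

The answers to (A) and (B) are now immediate.

\begin{theorem}\label{thDer}
Let each of $X_0,\dots,X_n$ be a compact interval or $\real$. If the functions $f_i\colon X_{i-1}\to X_i$, $1\leq i\leq n$, are extendable, then so is $f_n\circ\dots\circ f_1$. In particular, every finite composition of Darboux Baire one functions, and so of derivatives, between such intervals is extendable, is almost continuous, and has a connected graph.
\end{theorem}

\begin{proof}
By \eqref{extI}, each $f_i$ is a restriction of some $\hat f_i\in\Ext$. Then $f_n\circ\dots\circ f_1$ is the restriction to $X_0$ of $\hat f_n\circ\dots\circ\hat f_1$, which is extendable by Theorem~\ref{thMain}. The second part follows from Proposition~\ref{propBHL} and \eqref{chain}.
\end{proof}

A function from $[0,1]$ to $[0,1]$ with a connected graph meets the diagonal. So Theorem~\ref{thDer} contains the fixed point theorems for compositions of derivatives from \cite{COP,EKP,Sz2}, and extends them to all extendable functions, including non-measurable ones.

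\begin{remark}
Theorem~\ref{thMain} also shows that $o[Z]$ is connected for every interval $Z$. Indeed, suppose that $o[Z]$ is the union of two nonempty separated sets $A$ and $B$, and let $\varphi=\operatorname{dist}(\cdot,A)-\operatorname{dist}(\cdot,B)$. Then the Darboux function $\varphi\circ o$ changes sign on $Z$ without vanishing there, which is impossible.
\end{remark}

\begin{remark}
The inner function cannot be allowed to depend on several variables. Let $n\geq2$ and let $\pi_1\colon\real^n\to\real$ be the first projection. Extendable functions on $\real^n$ are peripherally continuous (see \cite[Figure~2]{CGPS}), and $\pi_1[U]\subset\pi_1[\bd(U)]$ for every bounded open $U\subset\real^n$. So $g\circ\pi_1$ is extendable only if $g\colon\real\to\real$ is continuous.
\end{remark}

Our proof needs extensions of both functions, and we cannot decide the following.

\begin{problem}
Let $f,g\colon[0,1]\to[0,1]$. If one of them is extendable and the other is almost continuous, must $g\circ f$ be almost continuous?
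\end{problem}

\section{Periodic points of extendable functions}\label{secPer}

The Sharkovskii order on the positive integers is
\[
3\prec5\prec7\prec\dots\prec2\cdot3\prec2\cdot5\prec\dots\prec2^2\cdot3\prec2^2\cdot5\prec\dots\prec2^2\prec2\prec1.
\]
Sharkovskii's theorem \cite{Sh} says that a continuous self-map of a compact interval with a point of least period $m$ has a point of least period $n$ whenever $m\prec n$. K.\,R.~Kellum \cite{Ke} showed that this fails for almost continuous functions. P.~Szuca \cite{Sz1} proved it for functions with connected $G_\delta$ graphs, and a version for compositions appears in \cite{ASS}. These results cover only $\continuum$ many functions, while $\Ext$ has cardinality $2^\continuum$ (see \cite[Theorem~3.1]{CGPS}). The next theorem determines exactly how far along the chain \eqref{chain} Sharkovskii's theorem remains true.

\begin{theorem}\label{thShark}
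Let $X$ be a compact interval or $\real$, and let $f\colon X\to X$ be extendable. If $f$ has a point of least period $m$ and $m\prec n$, then $f$ has a point of least period $n$.
\end{theorem}

As usual (see \cite{BGMY,Sz1}), the main step is an itinerary lemma. For functions with connected $G_\delta$ graphs it is proved in \cite{Sz2}. We derive it from Theorem~\ref{thMain} by a suitable choice of $\varphi$.

\begin{lemma}\label{lemIt}
Let $n\geq1$, let $f_1,\dots,f_n\in\Ext$, and let $I_0,\dots,I_n$ be nondegenerate compact intervals such that $I_n=I_0$ and $f_i[I_{i-1}]\supset I_i$ for $1\leq i\leq n$. Then there is an $x_0\in I_0$ whose orbit $o(x_0)=\la x_0,\dots,x_n\ra$ satisfies $x_n=x_0$ and $x_i\in I_i$ for all $i$.
\end{lemma}

\begin{proof}
For $i<n$ choose a compact interval $E_i\subset I_i$ whose endpoints are mapped by $f_{i+1}$ onto the two endpoints of $I_{i+1}$, and put $E_n=E_0$. We define, by downward induction, affine maps $\lambda_i\colon\real\to\real$ with $\lambda_i[E_i]=[0,1]$. Let $\lambda_n$ be the increasing one. Given $\lambda_{i+1}$, note that it is at most $0$ at one endpoint of $I_{i+1}$ and at least $1$ at the other. So one of the two possible choices of $\lambda_i$ satisfies
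\begin{equation}\label{lam}
\lambda_i(x)=0\Rightarrow\lambda_{i+1}(f_{i+1}(x))\leq0,\qquad
\lambda_i(x)=1\Rightarrow\lambda_{i+1}(f_{i+1}(x))\geq1.
\end{equation}
Define continuous functions of $\la x_0,\dots,x_n\ra\in\real^{n+1}$ by $\varphi_n=x_n-x_0$ and
\[
\varphi_i=\max\bigl\{\lambda_i(x_i)-1,\ \min\{\lambda_i(x_i),\varphi_{i+1}\}\bigr\}\quad\text{for $1\leq i<n$.}
\]
Whenever $x_0\in E_0$ and $1\leq i\leq n$, we have
\begin{equation}\label{sign}
\lambda_i(x_i)\leq0\Rightarrow\varphi_i\leq0,\qquad
\lambda_i(x_i)\geq1\Rightarrow\varphi_i\geq0.
\end{equation}
For $i<n$ this holds because $\lambda_i(x_i)-1\leq\varphi_i\leq\lambda_i(x_i)$. For $i=n$ it holds because $\lambda_n$ is increasing and $x_0\in E_n$.

By \eqref{lam} and \eqref{sign}, the function $\varphi_1\circ o$ is at most $0$ at one endpoint of $E_0$ and at least $0$ at the other. It is Darboux by Theorem~\ref{thMain}, so it vanishes at some $x_0\in E_0$. From now on, all $\varphi_i$ are evaluated at $o(x_0)$.

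Suppose that $1\leq i<n$ and $\varphi_i=0$. Then $0\leq\lambda_i(x_i)\leq1$, that is, $x_i\in E_i$. Moreover, $\varphi_{i+1}=0$. Indeed, $\varphi_{i+1}>0$ would force $\lambda_i(x_i)=0$, while $\varphi_{i+1}<0$ would force $\lambda_i(x_i)=1$, and both cases contradict \eqref{lam} and \eqref{sign}. By induction, $x_i\in E_i\subset I_i$ for all $i<n$, and $x_n-x_0=\varphi_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thShark}]
By \eqref{extI}, we can regard $f$ as a restriction of a function from $\Ext$. Let $Z$ be a periodic orbit of $f$ with $m$ points, and note that $m\geq2$ and $n\neq m$. Call a compact interval \emph{basic\/} if its endpoints are consecutive points of $Z$. Let $L$ be the continuous self-map of $[\min Z,\max Z]$ that agrees with $f$ on $Z$ and is affine on each basic interval. By Sharkovskii's theorem, $L$ has a point $w$ of least period $n$.

The $L$-orbit of $w$ misses $Z$. So each $L^i(w)$ lies in the interior of a unique basic interval $B_i$, and $B_{i+n}=B_i$. The interval $L[B_i]$ has its endpoints in $Z$, so it contains $B_{i+1}$. Since $f$ is Darboux, $f[B_i]\supset L[B_i]\supset B_{i+1}$. By Lemma~\ref{lemIt}, there is an $x$ with $f^n(x)=x$ and $f^i(x)\in B_i$ for all $i$. We will show that $n$ is its least period.

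The set $E=\{u\in B_0\colon L^i(u)\in B_i\text{ for all }i\leq n\}$ is an interval, which $L^n$ maps affinely onto $B_0$. We claim that
\begin{equation}\label{uniq}
\text{$w$ is the only fixed point of $L^n$ in $E$.}
\end{equation}
Otherwise $L^n$ is the identity on $E$, so $E=B_0$. Then $L^i[B_0]\subset B_i$ for all $i$, and all iterates of $L$ are affine on $B_0$. As $L^m$ fixes the endpoints of $B_0$, it fixes $w$, so $n$ divides $m$. As $L^n$ fixes these endpoints, $m$ divides $n$. This contradicts $n\neq m$.

Now $x\notin Z$, since otherwise $x$ would be a fixed point of $L^n$ in $E$ different from $w$. Because $x$ is periodic, its whole $f$-orbit misses $Z$. So $B_i$ is the only basic interval containing $f^i(x)$. If $d$ is the least period of $x$, it follows that $B_{i+d}=B_i$ for all $i$. Hence $L^d(w)$ is a fixed point of $L^n$ in $E$, and $L^d(w)=w$ by \eqref{uniq}. Thus $n$ divides $d$. Since $d$ also divides $n$, we conclude that $d=n$.
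\end{proof}

The results of \cite{Sz1,Sz2} in their full generality do not follow from ours, since a function with a connected $G_\delta$ graph need not be extendable (see \cite{CRo}). This suggests one more question.

\begin{problem}
If $f,g\colon[0,1]\to[0,1]$ have connected $G_\delta$ graphs, must the graph of $g\circ f$ be connected?
\end{problem}

\end{document}
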